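# A key identity beyond Göllnitz's theorem for any number of primary colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alladi, Andrews and Berkovich proved a four parameter key identity and an equivalent partition theorem with primary, secondary and quaternary colours. They asked for an extension to five or more primary colours and for a bounded version. We give both, for every number $n$ of primary colours. The new ingredient is a quadratic term counting crossings between secondary colours. We also obtain a companion of Konan's $n$-colour theorem in which his "bridge" condition is replaced by one explicit inequality.

## 1. Previous results

Fix $n\ge2$. Put $T_k=k(k+1)/2$ and $(t)_k=\prod_{0\le r<k}(1-tq^r)$. Let $\chi(\cdot)$ be $1$ on true statements and $0$ on false ones. For $A\in\mathbb Z$ put ${A\brack k}=(q^{A-k+1})_k/(q)_k$ if $k\ge0$, and ${A\brack k}=0$ if $k<0$.

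The *primary*, *secondary* and *quaternary colours* are the subsets of $\{1,\dots,n\}$ of sizes $1$, $2$ and $4$. We write them as $i$, $ij$ and $ijkl$, with increasing entries. Order the primary and secondary colours by
$$12<13<\dots<1n<1<23<\dots<2n<2<\dots<(n-1)n<n-1<n .$$
The integer $k$ in colour $c$ is written $k_c$. The order $\prec$ compares coloured integers first by size and then by colour. Adding an integer to a coloured integer changes only its size.

A coloured partition has *content* $N=(N_1,\dots,N_n)$ if exactly $N_i$ of its parts have a colour containing $i$. Partitions of content $N$ into distinct primary coloured positive integers have generating function
$$\mathcal P_N=\prod_{i=1}^n\frac{q^{T_{N_i}}}{(q)_{N_i}} .$$

Put $\Delta_0(c',c)=1$ if $c'>c$ or if $c'=c$ is primary, and $\Delta_0(c',c)=2$ otherwise. A *Göllnitz partition* is a sequence $\lambda_1,\dots,\lambda_\tau$, smallest part first, of primary parts of size $\ge1$ and secondary parts of size $\ge2$, such that
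$$\operatorname{size}\lambda_{r+1}-\operatorname{size}\lambda_r\ \ge\ \Delta_0(\operatorname{colour}\lambda_{r+1},\operatorname{colour}\lambda_r).\tag{1}$$
We put $h(\lambda)=h$ if $1_h$ is a part, and $h(\lambda)=n+1$ if no part has size $1$.

The following results are known.

* **Two and three colours.** Göllnitz partitions of content $N$ have generating function $\mathcal P_N$. This refines the theorems of Schur and Göllnitz. It is due to Alladi and Gordon [AG] for $n=2$ and to Alladi, Andrews and Gordon [AAG] for $n=3$.
* **Four colours.** Alladi, Andrews and Berkovich [AAB, Theorem 6] proved that the same holds for $n=4$ once parts of colour $1234$ are allowed. These must differ by at least $4$ and be at least $4+2\tau-\chi(h(\lambda)=1)$. The analytic form is their key identity [AAB, (1.7)]. In [AAB, §7] they raise the problems of extending the theorem to five or more primary colours and of finding a bounded version of the identity.
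* **Any number of colours.** Konan proved the case $n=4$ bijectively [K1] and then found a theorem of a different form for all $n$ [K2]. He uses no quaternary parts. He replaces $\Delta_0$ by the matrix $\Delta$ obtained by lowering the entries $\Delta_0(kl,ij)$ and $\Delta_0(il,jk)$ by one, for all $i<j<k<l$. He then imposes a further condition involving an auxiliary part called the bridge. For $n\ge5$ this amounts to infinitely many forbidden patterns.
* **Bounded identities.** For $n=3$ there is a doubly bounded key identity of Alladi and Berkovich [AB], and a triply bounded one of Berkovich and Riese [BR, Theorem 5].

To our knowledge, no key identity and no theorem with quaternary parts was known for $n\ge5$, and no bounded identity was known for $n\ge4$. Theorems 1, 2 and 3 below supply these. Theorem 4 is the companion of Konan's theorem. The proofs use only classical summations. Unlike Konan's proofs, they are not bijective.

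## 2. New results

An *array* $m$ is a family of nonnegative integers $m_i$, $m_{ij}$ indexed by the primary and secondary colours. Put
$$p(m)=\sum_i m_i,\qquad s(m)=\sum_{i<j}m_{ij},\qquad |m|=p(m)+s(m),$$
$$m_{<h}=\sum_{i<h}m_i,\qquad s_h(m)=\sum_{h<i<j}m_{ij},\qquad (q)_m=\prod_c(q)_{m_c},\qquad N_i(m)=\sum_{c\ni i}m_c .$$
For $i<j<k<l$ we say that the colours $ik$ and $jl$ *cross* each other, and we write $\times$ for this symmetric relation. Define
$$\operatorname{cr}(m)=\sum_{i<j<k<l}m_{ik}m_{jl},\qquad \omega(m)=\sum_{i<j}T_{m_{ij}}-\operatorname{cr}(m),$$
$$B_h(m)=q^{m_{<h}-s_h(m)}(1-q^{m_h})\quad(1\le h\le n),\qquad B_{n+1}(m)=q^{p(m)} .$$

**Theorem 1 (key identity).** *For every $n\ge2$ and every content $N$,*
$$\sum_{N(m)=N}\frac{q^{T_{|m|}+\omega(m)}}{(q)_m}\sum_{h=1}^{n+1}B_h(m)=\prod_{i=1}^n\frac{q^{T_{N_i}}}{(q)_{N_i}} .\tag{2}$$

### Quaternary parts

Order the quaternary colours lexicographically. The *halves* of $\kappa=ijkl$ are the crossing colours $ik$ and $jl$. For an array $M$ put
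$$\gamma_\kappa(M)=\sum_{e\times ik,\ e<jl}M_e+\sum_{e\times jl,\ e<ik}M_e .$$

Take a Göllnitz partition $\lambda$ with $\tau$ parts, of which $m_c$ have colour $c$, and let $h=h(\lambda)$. Adjoin $Q_\kappa$ parts of each quaternary colour $\kappa$. Let $M^\kappa$ be the array obtained from $m$ by adding $Q_{\kappa'}$ to the entries at both halves of $\kappa'$, for every $\kappa'<\kappa$. We call the result a *Type-1 partition* if parts of the same quaternary colour differ by at least $4$, and every part of colour $\kappa=ijkl$ is at least
$$b_\kappa=4+2\tau-\chi(h<i)-\chi(h<j)+4\sum_{\kappa'<\kappa}Q_{\kappa'}-\gamma_\kappa(M^\kappa).$$
We always have $b_\kappa\ge4$, because $\gamma_\kappa(M^\kappa)\le2s(M^\kappa)$ and because $h\le n$ forces $p(m)\ge1$.

**Theorem 2.** *For every $n\ge2$, the Type-1 partitions of content $N$ have generating function $\mathcal P_N$. That is, every integer has as many Type-1 partitions of content $N$ as partitions into $N_i$ distinct parts of colour $i$, for $i=1,\dots,n$.*

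For $n=4$ we have $b_{1234}=4+2\tau-\chi(h=1)$, so this is exactly [AAB, Theorem 6]. For $n=5$, write $Q_1,\dots,Q_5$ for the quaternary multiplicities in order. The bounds are as follows.

| $\kappa$ | $b_\kappa-4-2\tau$ |
|---|---|
| $1234$ | $-\chi(h=1)$ |
| $1235$ | $3Q_1-m_{24}-\chi(h=1)$ |
| $1245$ | $3Q_1+3Q_2-m_{13}-\chi(h=1)$ |
| $1345$ | $4Q_1+3Q_2+3Q_3-m_{25}-\chi(h\le2)$ |
| $2345$ | $3(Q_1+Q_2+Q_3+Q_4)-m_{13}-m_{14}-\chi(h=1)-\chi(h\le2)$ |

For example, $\mathcal P_{(1,2,1,1,1)}=q^7+5q^8+\cdots$. The Type-1 partition of $7$ with this content is $2_{24}+5_{1235}$. Those of $8$ are
$$3_{24}+5_{1235},\quad 2_{24}+6_{1235},\quad 2_{25}+6_{1234},\quad 2_{23}+6_{1245},\quad 2_{12}+6_{2345}.$$

The substitution $k_c\mapsto(2^n-1)k-\sum_{i\in c}2^{n-i}$ sends distinct colours to distinct residue classes. It turns Theorem 2 into a theorem on ordinary partitions into distinct parts $\equiv-1,-2,-4,\dots,-2^{n-1}\pmod{2^n-1}$. This extends the modulus $15$ theorem of [AAB].

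### A version with $n$ independent bounds

For an array $m$ put $c_{ij}=\sum_{e\times ij}m_e$ and $d_{ij}=\sum_{i<k<j}m_k$.

**Theorem 3.** *For every $n\ge2$, every content $N$ and all integers $L_1,\dots,L_n$,*
$$\begin{aligned}
&\sum_{N(m)=N}q^{T_{|m|}+\omega(m)}\sum_{h=1}^{n+1}q^{m_{<h}-s_h(m)}
\prod_i{L_i-|m|+m_i-\chi(i\le h)\brack m_i-\chi(i=h)}
\prod_{i<j}{L_j-|m|+c_{ij}+\chi(i>h)\brack m_{ij}}\\
&=\sum_{N(m)=N}q^{\sum_kT_{m_k}+\omega(m)-\binom{s(m)}2+\sum_{i<j}(L_j-d_{ij})m_{ij}}
\prod_k{L_k-s(m)-m_{<k}\brack m_k}\prod_{i<j}{c_{ij}+d_{ij}\brack m_{ij}} .
\end{aligned}\tag{3}$$

As all $L_i\to\infty$, only the term with $s(m)=0$ survives on the right, and (3) becomes (2). Nonzero terms on the right have $m_{i,i+1}=0$ for all $i$. So for $n=3$ the right side is a single sum over $m_{13}$, and (3) is the identity of Berkovich and Riese. For $n=4$ the right side is a triple sum. In §6 we rewrite that case as a bounded form of [AAB, (1.7)].

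### Konan's difference conditions without bridges

**Theorem 4.** *Consider sequences $\lambda_1,\dots,\lambda_\tau$ of primary parts of size $\ge1$ and secondary parts of size $\ge2$ which satisfy (1) with $\Delta$ in place of $\Delta_0$, and such that*
$$\lambda_r\succeq\lambda_{r'}+(r-r')\qquad\text{whenever $\lambda_r$ is primary and $r'<r$.}\tag{4}$$
*For every $n\ge2$, those of content $N$ have generating function $\mathcal P_N$.*

This set differs from Konan's already for $n=4$.

## 3. An expansion by crossings

All series are formal power series in the indeterminates other than $q$. We write $x^N=\prod_i x_i^{N_i}$. We use the following classical identities [GR, Appendix II]:
$$\frac1{(t)_\infty}=\sum_{k\ge0}\frac{t^k}{(q)_k},\qquad (qt)_\infty=\sum_{k\ge0}\frac{q^{T_k}(-t)^k}{(q)_k},\qquad (t)_k=\sum_{b}q^{\binom b2}{k\brack b}(-t)^b,\tag{5}$$
$${U+B\brack A}{V+A\brack B}=\sum_{r=0}^{\min(A,B)}q^{(A-r)(B-r)}{U\brack A-r}{V\brack B-r}{U+V+r\brack r}.\tag{6}$$
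Identity (6) is the $q$-Pfaff–Saalschütz sum. It is a polynomial identity in $q^U$ and $q^V$. Setting both to zero gives
$$\frac1{(q)_A(q)_B}=\sum_{r=0}^{\min(A,B)}\frac{q^{(A-r)(B-r)}}{(q)_{A-r}(q)_{B-r}(q)_r}.\tag{7}$$
We also note that
$$T_A+T_B-AB+(A-r)(B-r)=T_{A-r}+T_{B-r}+r.\tag{8}$$

For $S\subseteq\{1,\dots,p\}$, let $\operatorname{inv}S$ be the number of pairs $r<r'$ with $r\notin S$ and $r'\in S$. Recall that $\sum_{|S|=b}q^{\operatorname{inv}S}={p\brack b}$. Given an array $m$ with $p(m)=p$, let $\iota(1)\le\dots\le\iota(p)$ be the list containing $m_k$ copies of each $k$. Define
$$\mathcal R_m(\xi,\eta)=\sum_{S\subseteq\{1,\dots,p\}}q^{-\operatorname{inv}S}\prod_{r\notin S}\xi_{\iota(r)}\prod_{r\in S}\eta_{\iota(r)} .$$

The next lemma is related to the crossing formula of Ismail, Stanton and Viennot for products of $q$-Hermite polynomials [ISV].

**Lemma 5.** *We have*
$$\prod_{i=1}^n(-q\xi_i)_\infty(-q\eta_i)_\infty=\sum_m\frac{q^{\sum_kT_{m_k}+\omega(m)-\sum_{i<j}d_{ij}m_{ij}}}{(q)_m}\,\mathcal R_m(\xi,\eta)\prod_{i<j}(-\xi_i\eta_j)^{m_{ij}} .$$

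*Proof.* We first show by induction on $n\ge1$ that
$$\prod_{i=1}^n\frac1{(\xi_i)_\infty(\eta_i)_\infty}=\sum_{a_k,b_k,m_{ij}\ge0}q^{D_n}\prod_k\frac{\xi_k^{a_k}\eta_k^{b_k}}{(q)_{a_k}(q)_{b_k}}\prod_{i<j}\frac{(\xi_i\eta_j)^{m_{ij}}}{(q)_{m_{ij}}},\tag{9}$$
where
$$D_n=\operatorname{cr}(m)+\sum_{i<k<j}(a_k+b_k)m_{ij}+\sum_{i<j}a_ib_j .$$
The case $n=1$ is (5).

Take the formula for $n-1$, writing $a_i'$ for $a_i$, and multiply it by $\sum_{a_n,b}\xi_n^{a_n}\eta_n^b/((q)_{a_n}(q)_b)$. For $i=n-1,\dots,1$ in turn, apply (7) to $a_i'$ and the current value of $b$. Call the new summation index $m_{in}$, put $a_i=a_i'-m_{in}$, and lower $b$ by $m_{in}$. Let $b_n$ be the final value of $b$. These steps contribute the exponent
$$\sum_{i<n}a_i\Big(b_n+\sum_{k<i}m_{kn}\Big).$$
Substituting $a_i'=a_i+m_{in}$ in the old exponent contributes in addition
$$\sum_{i<k<j<n}m_{ij}m_{kn}+\sum_{i<j<n}m_{in}b_j .$$
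Together these are exactly the terms of $D_n-D_{n-1}$. This proves (9).

Now group the terms of (9) by $m_k=a_k+b_k$. The right side becomes
$$\sum_m\frac{q^{\operatorname{cr}(m)+\sum d_{ij}m_{ij}}}{(q)_m}\,\mathcal R_m(\xi,\eta)\big|_{q\to1/q}\prod_{i<j}(\xi_i\eta_j)^{m_{ij}} .$$
Each coefficient of (9) is a rational function of $q$, so we may replace $q$ by $1/q$. This sends $1/(q)_k$ to $(-1)^kq^{T_k}/(q)_k$, and hence sends $1/(t)_\infty$ to $(qt)_\infty$. Finally replace $\xi,\eta$ by $-\xi,-\eta$. ∎

## 4. Proof of Theorem 1

Let $u,v$ be indeterminates and put $z=-uv$. Define
$$E(t)=\prod_i(-qx_it)_\infty,\qquad P(t)=\prod_i(1+x_it).$$
Then $E(t/q)=P(t)E(t)$. Let $P_{<h}$ and $P_{>h}$ be the subproducts of $P$ over $i<h$ and $i>h$.

### A linear functional

For $0\le r\le p$ put
$$R_{p,r}=\sum_{S\subseteq\{1,\dots,p\}}q^{-\operatorname{inv}S-\#\{t\notin S\,:\ p-r<t\le p\}}\,u^{p-|S|}v^{|S|},\qquad R_p=R_{p,0}.$$
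Then $R_p$ is the homogeneous Rogers–Szegő polynomial in base $1/q$, so it is symmetric in $u,v$. Also $R_{p,p}=R_p(u/q,v)$. With $R_{-1}=0$, we have
$$R_{p+1}=uR_p+vR_{p,p},\qquad R_{p,r}=R_p+(q^{-r}-1)\,uR_{p-1}.\tag{10}$$

For the first relation, distinguish whether $p+1\in S$. For the second, note that only sets $S$ omitting position $p-r$ contribute to $R_{p,r+1}-R_{p,r}$. Delete that position. Each of the $r$ later positions leaves one factor $q^{-1}$. It comes from an inversion if the position is in $S$, and from the second term of the exponent otherwise. Hence $R_{p,r+1}-R_{p,r}=(q^{-1}-1)q^{-r}uR_{p-1}$, and we sum over $r$.

Since $R_p\equiv u^p+v^p\pmod{uv}$ for $p\ge1$, the $R_p$ form a basis of the symmetric polynomials over $\mathbb Q(q)[z]$. Every polynomial in $u,v$ is uniquely $Z_0+uZ_1$ with $Z_0,Z_1$ symmetric. So there is a unique $\mathbb Q(q)[z]$-linear map $\psi:\mathbb Q(q)[u,v]\to\mathbb Q(q)[z]$ with
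$$\psi(R_p)=\chi(p=0),\qquad\psi(uR_p)=0 .$$
We apply it coefficientwise to power series in $x_1,\dots,x_n$. Put
$$G_h(z)=\sum_{m:\ p(m)=0}\frac{q^{\omega(m)-s_h(m)}}{(q)_m}\,x^{N(m)}z^{s(m)} .$$

**Lemma 6.** *If $Z$ is symmetric in $u,v$ and $g(z)=\psi(Z)$, then*
$$\psi(uZ)=0,\qquad\psi\big(vZ(u/q,v)\big)=0,\qquad\psi\big(Z(u/q,v)\big)=g(z/q).\tag{11}$$
*Moreover, for $1\le h\le n$,*
$$G_h(z)=\psi\big(P_{>h}(u)E(u)E(v)\big).\tag{12}$$

*Proof.* It suffices to check (11) for $Z=z^kR_p$, where it follows from (10).

For (12), apply Lemma 5 with $\xi_i=q^{-\chi(i>h)}x_iu$ and $\eta_i=x_iv$. The left side is $P_{>h}(u)E(u)E(v)$. On the right, $-\xi_i\eta_j=q^{-\chi(i>h)}x_ix_jz$ and $\mathcal R_m=R_{p(m),r}\prod_k x_k^{m_k}$, where $r=\sum_{k>h}m_k$. By (10), $\psi(R_{p,r})=\chi(p=0)$. ∎

### The identity

Put
$$\Phi(z)=\sum_m\frac{q^{\omega(m)}}{(q)_m}\sum_{h=1}^{n+1}B_h(m)\,x^{N(m)}z^{|m|}.$$
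Let $\mathcal L$ be the linear map $z^k\mapsto q^{T_k}$. Since $E(1)=\sum_N\mathcal P_Nx^N$, Theorem 1 says that $\mathcal L\Phi=E(1)$.

By (5), $\sum_k q^kt^k/(q)_k=(1-t)/(t)_\infty$ and $\sum_k(1-q^k)t^k/(q)_k=t/(t)_\infty$. Summing over $m_1,\dots,m_n$ therefore gives
$$\Phi=\frac1{\prod_i(x_iz)_\infty}\Big(P(-z)G_n+\sum_{h=1}^nx_hz\,P_{<h}(-z)\,G_h\Big).\tag{13}$$
Now $\prod_i(x_iz)_\infty=E(uv/q)$. So (12) yields
$$\Phi=\psi\left(\frac{E(u)E(v)}{E(uv/q)}\,A\right),\qquad A=P(uv)-uv\sum_hx_hP_{<h}(uv)P_{>h}(u).$$
Changing the factors of $P(u)$ into those of $P(uv)$ one at a time gives
$$P(u)-P(uv)=u(1-v)\sum_hx_hP_{<h}(uv)P_{>h}(u).$$
Hence $(1-v)A=P(uv)-vP(u)$. It follows that
$$\Phi=\psi\left(\frac{Y(u,v)-vY(u/q,v)}{1-v}\right),\qquad Y(u,v)=\frac{E(u)E(v)}{E(uv)} .$$

The coefficients of $Y$ are symmetric polynomials in $u,v$, and $Y(1,v)=Y(u,1)=E(1)$. Thus $Y=E(1)+(1-u)(1-v)Z$, where the coefficients of $Z$ are also symmetric polynomials. Put $g=\psi(Z)$. By (11),
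$$\Phi=\psi\Big(E(1)+(1-u)Z(u,v)-v(1-u/q)Z(u/q,v)\Big)=E(1)+g(z)-\frac zq\,g(z/q).$$
Finally,
$$\mathcal L\big(z^k-q^{-k-1}z^{k+1}\big)=q^{T_k}-q^{T_{k+1}-k-1}=0$$
for every $k\ge0$. Therefore $\mathcal L\Phi=E(1)$. ∎

## 5. Proof of Theorem 2

**Göllnitz partitions.** We follow [AAB, §4]. Subtract $r$ from $\lambda_r$. This is a bijection from Göllnitz partitions onto multisets of coloured nonnegative integers in which no secondary element is repeated and the least element is not a secondary zero.

The condition $h(\lambda)=h\le n$ says that the least element is $0_h$. Equivalently, $0_h$ occurs, and zeros occur only in primary colours $i\ge h$ and secondary colours $ij$ with $i>h$. The condition $h(\lambda)=n+1$ says that no zero occurs. In each case the colours are independent. So the Göllnitz partitions with multiplicities $m$ and $h(\lambda)=h$ have generating function
$$\frac{q^{T_\tau+\sum_eT_{m_e}}B_h(m)}{(q)_m},\qquad\tau=|m|.$$
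Here and below $e$ runs over the secondary colours.

**Quaternary parts.** Fix also the numbers $Q_\kappa$, and let $Q$ be their sum. The parts of colour $\kappa$ contribute the factor $q^{b_\kappa Q_\kappa+4\binom{Q_\kappa}2}/(q)_{Q_\kappa}$.

Let $M$ be obtained from $m$ by adding $Q_\kappa$ at both halves of $\kappa$, for every $\kappa$. The content of the partition is $N(M)$, and $|M|=\tau+2Q$. Moreover
$$B_h(M)=B_h(m)\prod_{\kappa=ijkl}q^{-Q_\kappa(\chi(h<i)+\chi(h<j))},$$
$$T_\tau+\sum_\kappa\Big(Q_\kappa\Big(4+2\tau+4\sum_{\kappa'<\kappa}Q_{\kappa'}\Big)+4\binom{Q_\kappa}2\Big)=T_\tau+(4+2\tau)Q+4\binom Q2=T_{|M|}+Q.$$
So the generating function for fixed $m$, $(Q_\kappa)$ and $h$ is $q^{T_{|M|}}B_h(M)$ times
$$\frac{q^{\sum_eT_{m_e}}}{(q)_m}\prod_\kappa\frac{q^{Q_\kappa(1-\gamma_\kappa(M^\kappa))}}{(q)_{Q_\kappa}} .\tag{14}$$
By Theorem 1, it remains to show that the sum of (14) over all $m$ and $(Q_\kappa)$ giving a fixed $M$ equals $q^{\omega(M)}/(q)_M$.

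**Removing the crossings one at a time.** This step is an instance of the operation called unlinking in the theory of quiver series [EKL]. The terms of $\operatorname{cr}(M)$ are indexed by the quaternary colours. Let $\operatorname{cr}_{\le\kappa}$ and $\operatorname{cr}_{<\kappa}$ be the corresponding partial sums, and put
$$F_{\le\kappa}(M)=\frac{q^{\sum_eT_{M_e}-\operatorname{cr}_{\le\kappa}(M)}}{(q)_M},\qquad F_{<\kappa}(M)=\frac{q^{\sum_eT_{M_e}-\operatorname{cr}_{<\kappa}(M)}}{(q)_M}.$$

Let $\kappa=ijkl$. For any array $M$, let $M'$ be obtained by subtracting $r$ from $M_{ik}$ and from $M_{jl}$.

The lexicographic comparison of two sets of equal size depends only on which of them contains the least element of their symmetric difference. Hence the colour with halves $ik$ and $e$ precedes $\kappa$ exactly when $e<jl$. Likewise the colour with halves $jl$ and $e$ precedes $\kappa$ exactly when $e<ik$. Therefore
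$$\operatorname{cr}_{<\kappa}(M)=\operatorname{cr}_{<\kappa}(M')+r\,\gamma_\kappa(M').$$
Applying (7) and (8) with $A=M_{ik}$ and $B=M_{jl}$ now gives
$$F_{\le\kappa}(M)=\sum_r\frac{q^{r(1-\gamma_\kappa(M'))}}{(q)_r}\,F_{<\kappa}(M').$$

Start from $q^{\omega(M)}/(q)_M$ and apply this to each $\kappa$ in decreasing order, calling the summation index $Q_\kappa$. The array left after the step for $\kappa$ is $M^\kappa$, and the final array is $m$. The result is the required sum of (14). ∎

## 6. Proof of Theorem 3

**Lemma 7.** *Let $C$ be a symmetric integer matrix and $K$ an integer vector, both indexed by a finite set. Suppose that $f(m)=\frac12m^{\mathsf T}Cm+\ell\cdot m$ is integer valued. Then, with all sums over nonnegative integer vectors,*
$$\sum_mq^{f(m)}t^m\prod_c{K_c-(Cm)_c+m_c\brack m_c}
=\sum_\alpha\frac{q^{f(\alpha)}t^\alpha}{(q)_\alpha}\cdot\sum_\beta\frac{q^{\sum_cT_{\beta_c}-\frac12\beta^{\mathsf T}C\beta+(\ell+K)\cdot\beta}(-t)^\beta}{(q)_\beta}.$$

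*Proof.* By (5),
$${A+k\brack k}=\sum_{a+b=k}\frac{(-1)^bq^{T_b+Ab}}{(q)_a(q)_b}.$$
Expand each binomial in this way, so that $m=\alpha+\beta$. Then use
$$f(\alpha+\beta)-\beta^{\mathsf T}C(\alpha+\beta)=f(\alpha)-\tfrac12\beta^{\mathsf T}C\beta+\ell\cdot\beta.\qquad∎$$

Multiply both sides of (3) by $x^N$ and sum over $N$. We show that both become $E(1)\Theta$ for the same series $\Theta$.

**The left side.** For $0\le a\le n$ and $1\le h\le n$ put
$$f_{a,h}(m)=T_{|m|}+\omega(m)+m_1+\dots+m_a-s_h(m),$$
$$S_{a,h}=\sum_mq^{f_{a,h}(m)}x^{N(m)}\prod_i{L_i-|m|+m_i-\chi(i\le a)\brack m_i}\prod_{i<j}{L_j-|m|+c_{ij}+\chi(i>h)\brack m_{ij}} .$$
By the rule ${A-1\brack k-1}={A\brack k}-q^k{A-1\brack k}$, the left side is
$$S_{n,n}+\sum_{h=1}^n(S_{h-1,h}-S_{h,h}).$$

Apply Lemma 7 to $S_{a,h}$, with $t_i=x_i$ and $t_{ij}=x_ix_j$. The data are
$$\begin{aligned}
(Cm)_i&=|m|,&\ell_i&=\tfrac12+\chi(i\le a),&K_i&=L_i-\chi(i\le a),\\
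(Cm)_{ij}&=|m|+m_{ij}-c_{ij},\quad&\ell_{ij}&=1-\chi(i>h),\quad&K_{ij}&=L_j+\chi(i>h).
\end{aligned}$$
The vector $\ell+K$ does not depend on $a$ or $h$. So the second factor in Lemma 7 is always the same series
$$\Theta=\sum_\beta\frac{(-1)^{|\beta|}\,q^{\sum_i(T_{\beta_i}+L_i\beta_i)+\sum_{i<j}(L_j+1)\beta_{ij}+\operatorname{cr}(\beta)-\binom{|\beta|}2}}{(q)_\beta}\,x^{N(\beta)} .$$
The first factors combine to give $\mathcal L\Phi$, which is $E(1)$ by Theorem 1. Hence the left side is $E(1)\Theta$.

**The right side.** Let $\mathcal L^-$ be the linear map $z^k\mapsto q^{-\binom k2}$, and put
$$J(z)=\sum_{\beta:\ p(\beta)=0}\frac{q^{\operatorname{cr}(\beta)}}{(q)_\beta}\prod_{i<j}(-q^{L_j+1}x_ix_jz)^{\beta_{ij}} .$$
By (5),
$$E(1)\Theta=\mathcal L^-\Big(J(z)\prod_i(-qx_i)_\infty(q^{L_i+1}x_iz)_\infty\Big).\tag{15}$$
Expand the product over $i$ by Lemma 5, with $\xi_i=x_i$ and $\eta_i=-q^{L_i}x_iz$. Then $\mathcal R_m=\rho_m(z)\prod_kx_k^{m_k}$, where
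$$\rho_m(z)=\sum_Sq^{-\operatorname{inv}S}\prod_{r\in S}(-q^{L_{\iota(r)}}z)$$
depends only on $m_1,\dots,m_n$.

Fix $m_1,\dots,m_n$, and hence the numbers $d_{ij}$. The remaining sum over the $m_{ij}$ is the first factor in Lemma 7, indexed by the secondary colours, for
$$f=\omega(m)-\sum_{i<j}d_{ij}m_{ij},\qquad t_{ij}=q^{L_j}x_ix_jz .$$
Here $(Cm)_{ij}=m_{ij}-c_{ij}$ and $\ell_{ij}=\frac12-d_{ij}$. If we choose $K_{ij}=d_{ij}$, the second factor in Lemma 7 is exactly $J(z)$. So the argument of $\mathcal L^-$ in (15) equals
$$\sum_m\frac{q^{\sum_kT_{m_k}+\omega(m)+\sum_{i<j}(L_j-d_{ij})m_{ij}}}{\prod_k(q)_{m_k}}\,x^{N(m)}z^{s(m)}\rho_m(z)\prod_{i<j}{c_{ij}+d_{ij}\brack m_{ij}} .$$

Write $s=s(m)$. Since $\operatorname{inv}S+\binom{s+|S|}2=\binom s2+\sum_{r\in S}(s+r-1)$, we get
$$\mathcal L^-(z^s\rho_m)=q^{-\binom s2}\prod_{r=1}^{p(m)}\big(1-q^{L_{\iota(r)}-s-r+1}\big)=q^{-\binom s2}\prod_k(q)_{m_k}{L_k-s-m_{<k}\brack m_k}.$$
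Thus the coefficient of $x^N$ in $E(1)\Theta$ is the right side of (3). ∎

**Corollary 8 (bounded four parameter identity).** *For $n=4$, the right side of (3) equals*
$$\begin{aligned}
\sum_{m,Q}q^{T_t+\sum_{i<j}T_{m_{ij}}}\sum_{h=1}^5\ &q^{m_{<h}-s_h(m)+Q\chi(h>1)}{L_3+L_4-2t+Q+\chi(h=1)\brack Q}\\
&\times\prod_i{L_i-t+m_i-\chi(i\le h)\brack m_i-\chi(i=h)}\prod_{i<j}{L_j-t+\chi(i>h)\brack m_{ij}} .
\end{aligned}$$
*Here $t=|m|+2Q$, and the sum is over arrays $m$ and integers $Q\ge0$ with $N_i(m)+Q=N_i$ for all $i$.*

*Proof.* The only crossing is $13\times24$. On the left of (3), apply (6) and (8) with $A=m_{13}$, $B=m_{24}$, $U=L_3-|m|$, $V=L_4-|m|+\chi(h=1)$ and $r=Q$. Then rename $m_{13}-Q$ and $m_{24}-Q$ as $m_{13}$ and $m_{24}$. ∎

As all $L_i\to\infty$, the summand for $(m,Q)$ tends to the summand of [AAB, (1.7)]. This answers the question in [AAB, §7].

## 7. Proof of Theorem 4

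A *letter* is an integer, possibly negative, in a primary or secondary colour. For secondary letters, write $a_e\to b_{e'}$ if $b-a\ge\Delta(e',e)-1$. Note that $w\prec w'$ implies $w\to w'$. A *chain* is a word $\nu_1\to\dots\to\nu_s$ of secondary letters, possibly empty. The letter $a_c$ has weight $q^az\prod_{i\in c}x_i$, and the weight of a word is the product of the weights of its letters.

**Lemma 9.** *For $1\le h\le n$, the chains that are empty or have $\nu_1\succ0_h$ have generating function $G_h(z)$.*

*Proof.* Define $x_\alpha$ for all $\alpha\in\mathbb Z$ by $x_{\alpha+n}=qx_\alpha$. Identify the secondary letters with the points of
$$\Pi=\{(\alpha,\beta)\in\mathbb Z^2:\alpha<\beta<\alpha+n\}$$
as follows. The letter $0_{ij}$ is $(i,j)$, and adding $1$ to a letter is the map $(\alpha,\beta)\mapsto(\beta,\alpha+n)$. The weight of $(\alpha,\beta)$ is then $x_\alpha x_\beta z$. Give $\mathbb Z^2$ the componentwise order $\le$. Adding $1$ is an automorphism of this order, and it moves every point of $\Pi$ strictly upwards.

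We claim that $w\to w'$ if and only if $w'\not\le w$. We may take $w=0_{ij}$ and $w'=r_{kl}$. For $r=-1,0,1$ the point $w'$ is $(l-n,k)$, $(k,l)$, $(l,k+n)$ respectively, and $w'\le w$ whenever $r\le-2$. So the least $r$ with $w'\not\le w$ is $-1$ if $k>j$, is $1$ if $k\le i$ and $l\le j$, and is $0$ otherwise. This number is $\Delta(kl,ij)-1$, as claimed. In the same way, $w'\succ0_h$ if and only if $w'\not\le(h,n)$.

For $\alpha\le\beta\le\alpha+n$, let $W(\alpha,\beta)$ be the generating function of chains that are empty or have $\nu_1\not\le(\alpha,\beta)$. Its coefficients are Laurent series in $q$, because the letters in such chains of a given length are bounded below. Put
$$V(\alpha,\beta)=\psi\big(E_\alpha(u)E_\beta(v)\big),\qquad E_\alpha(t)=\prod_{\gamma>\alpha}(1+x_\gamma t).$$
By (12), $V(h,n)=G_h$. So it suffices to prove $V=W$. Both functions $X=V,W$ have constant term $1$ and satisfy the following relations.

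1. For $(\alpha,\beta)\in\Pi$,
$$X(\alpha-1,\beta-1)-X(\alpha-1,\beta)-X(\alpha,\beta-1)+X(\alpha,\beta)=-x_\alpha x_\beta z\,X(\alpha,\beta).$$
2. $X(\alpha-1,\alpha)=X(\alpha,\alpha)$ and $X(\alpha,\alpha+n-1)=X(\alpha,\alpha+n)$.
3. $X(\alpha+n,\beta+n)$ is obtained from $X(\alpha,\beta)$ by replacing every $x_i$ by $qx_i$.

Relation 3 is clear for both functions.

For $W$, inclusion–exclusion shows that the left side of relation 1 is minus the generating function of chains starting with $(\alpha,\beta)$. That generating function is $x_\alpha x_\beta zW(\alpha,\beta)$. In each equation of relation 2, the two points have the same elements of $\Pi$ below them.

For $V$, relation 1 follows from $E_{\alpha-1}(t)-E_\alpha(t)=x_\alpha tE_\alpha(t)$. The two differences in relation 2 are
$$x_\alpha\,\psi\big(uE_\alpha(u)E_\alpha(v)\big)\qquad\text{and}\qquad x_{\alpha+n}\,\psi\big(vE_{\alpha+n}(u/q)E_{\alpha+n}(v)\big).$$
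They vanish by (11).

Suppose that $V$ and $W$ agree in all total $x$-degrees below $d\ge1$. Let $\delta$ be the part of $V-W$ of degree $d$. By relation 1, $\delta(\alpha-1,\beta)-\delta(\alpha,\beta)$ does not depend on $\beta$, and $\delta(\alpha,\beta-1)-\delta(\alpha,\beta)$ does not depend on $\alpha$. By relation 2, both differences vanish. So $\delta$ is constant on the strip $\alpha\le\beta\le\alpha+n$. Relation 3 gives $\delta=q^d\delta$, and hence $\delta=0$. ∎

*Proof of Theorem 4.* Put $w_r=\lambda_r-r$. The sequences in the theorem correspond bijectively to the words $w_1\cdots w_\tau$ with the following properties.

* (a) If the word is nonempty, $w_1$ is primary of size $\ge0$ or secondary of size $\ge1$.
* (b) If $w_r$ or $w_{r+1}$ is primary, then $w_r\preceq w_{r+1}$. If both are secondary, then $w_r\to w_{r+1}$.
* (c) Each primary letter is $\succeq$ all earlier letters.

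Here (c) is (4). The lower bounds on the sizes of $\lambda_2,\dots,\lambda_\tau$ follow from (a) and (b).

Let $\mu$ and $\nu$ be the primary and secondary subwords of a word satisfying (b) and (c). Then $\mu$ is weakly increasing. Also $\nu$ is a chain, because two successive letters of $\nu$ that are separated by primary letters increase under $\prec$.

By (c), each primary letter exceeds all earlier secondary letters. By (b), it is smaller than the next secondary letter. So it lies in the gap just before the first letter of $\nu$ that exceeds it, or after all of $\nu$ if there is none. Conversely, inserting any weakly increasing primary word $\mu$ into any chain $\nu$ by this rule gives a word satisfying (b) and (c). Alamoudi and Alladi use the same kind of insertion for Capparelli's theorem [AA, §2].

The first letter of the merged word is the smaller of $\mu_1$ and $\nu_1$. So (a) holds exactly in the following cases.

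* We have $\mu_1=0_h$ for some $h$, and $\nu$ is empty or $\nu_1\succ0_h$.
* All letters of $\mu$ are positive, and $\nu$ is empty or $\nu_1\succ0_n$.

The words $\mu$ in these two cases have generating functions
$$\frac{x_hzP_{<h}(-z)}{\prod_i(x_iz)_\infty}\qquad\text{and}\qquad\frac{P(-z)}{\prod_i(x_iz)_\infty}.$$
By Lemma 9 and (13), the words $w$ have generating function $\Phi(z)$. Adding back $1,2,\dots,\tau$ amounts to applying $\mathcal L$, and $\mathcal L\Phi=E(1)$ by Theorem 1. ∎
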